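\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\E}{\mathbb E}

\title{Error Exponents for Lossy Compression of Memoryless Sources with Arbitrary Alphabets and Tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Marton determined in 1974 the optimal exponent of the excess-distortion probability for a memoryless source on a finite alphabet. Her formula has since been extended to the Gaussian and Laplacian sources, and to metric alphabets under strong moment assumptions. We treat arbitrary alphabets and distortion measures, with no moment assumption. We prove that Marton's formula always holds if one letter per block is exempted from the distortion constraint. Without the exemption, the exponent is given by a corrected formula with big-jump terms. For the $p$-th power of a metric, we show that Marton's formula holds for every source if and only if the doubling number of the space at scale $t$ is $\exp(o(t^p))$. In particular it holds for every distribution on $\mathbb R^m$. On every space that violates the criterion, we construct a source whose reliability function does not exist.
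\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines the error exponent of fixed-rate lossy compression for memoryless sources on general alphabets. Let $X_1,X_2,\dots$ be i.i.d.\ with law $P$ on $\X$. Let $d:\X\times\Y\to[0,\infty]$ be a distortion measure, and put $d_n(x,y)=\sum_{i=1}^n d(x_i,y_i)$. For a rate $R>0$ and a distortion level $D>0$, set
\begin{equation}\label{eq:en}
\varepsilon_n(R,D)=\inf_{\mathcal C\subset\Y^n,\ |\mathcal C|\le e^{nR}}P^n\Big(x:\min_{y\in\mathcal C}d_n(x,y)>nD\Big),
\qquad e_n(R,D)=-\frac1n\log\varepsilon_n(R,D).
\end{equation}
The limit of $e_n$, when it exists, is the \emph{reliability function} of the source.

For finite alphabets the answer is classical. Let $R_Q(D)$ be the rate-distortion function of a law $Q$, and let $H(Q|P)$ be the relative entropy. Marton \cite{Marton} proved that $e_n(R,D)$ converges to
\begin{equation}\label{eq:F}
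F(R,D)=\inf\{H(Q|P):R_Q(D)>R\},
\end{equation}
except possibly at the jumps of $F$; see also Blahut \cite{Blahut}. Ahlswede \cite{Ahlswede} showed that jumps do occur, and Jitsumatsu \cite{Jitsumatsu} gave a method for computing $F$. The upper bound on $e_n$ is a change of measure. The lower bound requires good codes, which Marton obtained by sorting sequences into types and applying Berger's type covering lemma \cite{Berger}.

Lossy compression is mostly applied to continuous data, where types are unavailable and the distortion is unbounded. Ihara and Kubo \cite{IK00} proved Marton's formula for the Gaussian source under squared error. Zhong, Alajaji and Campbell \cite{ZAC06} proved it for the Laplacian source under absolute error. The closest work to ours is \cite{IK05}, where Ihara and Kubo set out to show that the formula remains true on general metric alphabets. Their hypothesis, as we understand it (see also \cite{ZAC09}), is that for some $y_0$
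\begin{equation}\label{eq:allmoments}
\E\exp\big(s\,d(X_1,y_0)\big)<\infty\qquad\text{for every }s>0.
\end{equation}
This fails in both of the examples above. Iriyama \cite{Iriyama} gave a formula for general sources that optimizes over sequences of $n$-letter laws. Zhou, Tan and Motani \cite{ZTM} found the exponents that Gaussian codebooks attain on non-Gaussian sources. Other aspects of the general theory are better understood, including first-order asymptotics without moment assumptions \cite{Harrison}, dispersion \cite{KV}, and more recently redundancy on general alphabets \cite{Fan} and third-order terms on finite ones \cite{Tan}.

To our knowledge, the optimal exponent has remained unknown for a general distribution on the real line, and even for the Laplacian, lognormal and Pareto sources under squared error. We settle these cases and the general one. The difficulty is that, when \eqref{eq:allmoments} fails, a single letter can consume a positive fraction of the rate or of the distortion budget with a probability that matters on the exponential scale. Such a letter is a big jump.

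Section~\ref{sec:trim} proves a type covering theorem for arbitrary alphabets. It follows that, for every source and distortion measure, $F$ is the exact exponent once the worst letter of each block is left out of the distortion. Section~\ref{sec:refine} gives a condition under which that letter can be repaired at no cost. The condition covers \eqref{eq:allmoments}, Gaussian measures on Banach spaces under squared error, and \emph{every} distribution on $\mathbb R^m$ under $\|x-y\|^p$. Section~\ref{sec:exact} finds the exponent of an arbitrary source by adding big-jump terms to \eqref{eq:F}.

These terms cannot be dropped. Let $d$ be the $p$-th power of a metric, and let $N(t)$ be the number of balls of radius $t$ needed to cover every ball of radius $2t$. Section~\ref{sec:nonexist} shows that
\[
\text{Marton's formula holds for every source}\quad\Longleftrightarrow\quad\log N(t)=o(t^p)\ \text{ as }t\to\infty,
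\]
and that otherwise $e_n$ need not converge. Section~\ref{sec:example} works out two heavy-tailed examples. As in the finite case, we make no claim about the exact value of the exponent at its discontinuities, which form a null set.

Several ingredients are borrowed. Lemma~\ref{lem:type} is Csisz\'ar's inequality \cite{Csiszar}, combined with a change-of-measure converse in the style of \cite{TW}. The function $\jmath$ in Section~\ref{sec:pf-trim} is, up to a constant, the tilted information of \cite{KV}. Lemma~\ref{lem:select} is a form of the Shapley--Folkman lemma \cite{Starr}. Separating finitely many big jumps from a regular remainder is a standard method for heavy tails; see \cite{RBZ}.

Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:proofs} contains the deferred proofs.

\section{Preliminaries}\label{sec:prelim}

The alphabets $\X,\Y$ are standard Borel spaces and $d$ is measurable. Logarithms are natural. A \emph{code} is a finite subset of $\Y^n$, and its elements are \emph{words}. An \emph{$s$-ball} in $\X^n$ is a set $\{x:d_n(x,y)\le s\}$ with $y\in\Y^n$.

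For a kernel $W=(W_x)$ from $\X$ to $\Y$, the mutual information satisfies
\begin{equation}\label{eq:I}
I(Q,W)=\min_q\int H(W_x|q)\,Q(dx),
\end{equation}
and the minimum is attained at the output law. The rate-distortion function is
\[
R_Q(D)=\inf\Big\{I(Q,W):\iint d(x,y)\,W_x(dy)\,Q(dx)\le D\Big\},\qquad\inf\emptyset=\infty .
\]
It is convex and non-increasing in $D$. We often use the variational inequality
\begin{equation}\label{eq:DV}
\int f\,dQ\le H(Q|P)+\log\int e^f\,dP,
\end{equation}
and the fact that $H(\cdot|q)\le H(\cdot|q')+\log(1/w)$ whenever $q\ge wq'$.

The function $F$ is non-decreasing in both arguments. Put
\[
F_-(R,D)=\sup_{R'<R,\,D'<D}F(R',D'),\qquad F_+(R,D)=\inf_{R'>R,\,D'>D}F(R',D').
\]
On each line of slope one, $F_-$ and $F_+$ differ at no more than countably many points. Hence $F_-=F=F_+$ almost everywhere.

\begin{definition}
\emph{Marton's formula holds} for a source if, for all $R,D>0$,
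\[
F_-(R,D)\le\liminf_n e_n(R,D)\le\limsup_n e_n(R,D)\le F_+(R,D).
\]
\end{definition}

We attach types to sets of sequences. For a law $Q$ and a set $T\subset\X^n$ with $Q^n(T)>0$, define the \emph{type of $T$} by
\[
Q_T=\frac1n\sum_{i=1}^nQ^n(x_i\in\cdot\mid T).
\]
For $n=1$ this is the conditional law. The following lemmas are proved in Section~\ref{sec:pf-prelim}.

\begin{lemma}\label{lem:type}
We have $Q^n(T)\le e^{-nH(Q_T|Q)}$. If $T$ is covered by $M$ of the $nD$-balls, then $nR_{Q_T}(D)\le\log M-\log Q^n(T)$.
\end{lemma}

\begin{lemma}[Strong converse]\label{lem:sc}
Let $0\le D<D'$ and $0\le R<R_Q(D')$. There is $c>0$ such that, for large $n$, every union of at most $e^{nR}$ of the $nD$-balls has $Q^n$-measure at most $e^{-cn}$.
\end{lemma}

The last lemma supplies our substitute for type classes. Let $(\Omega,\mu)$ be a probability space. Let $m_1,\dots,m_K$ be $[0,M]$-valued functions on the sets of positive measure, with $m_k(A)\le m_k(B)$ whenever $A\subset B$. For $c\in(0,1)$ and $\eta>0$, call a set $T$ of positive measure \emph{$(c,\eta)$-stable} if
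\[
m_k(T')\ge m_k(T)-\eta\quad\text{for all $k$ and all measurable $T'\subset T$ with }\mu(T')\ge c\mu(T).
\]

\begin{lemma}\label{lem:stable}
For every $u>0$, there are at most $\lceil uc^{-KM/\eta}\rceil$ disjoint $(c,\eta)$-stable sets whose union has measure at least $1-e^{-u}$.
\end{lemma}

\section{Main Results}

Sections~\ref{sec:trim}--\ref{sec:exact} concern general distortion measures. Section~\ref{sec:nonexist} specializes to metric spaces, and Section~\ref{sec:example} to the real line.

\subsection{Marton's formula up to one letter}\label{sec:trim}

Define the \emph{trimmed distortion}
\[
d_n^-(x,y)=\min_{1\le t\le n}\sum_{i\ne t}d(x_i,y_i),
\]
and define $e_n^-$ as in \eqref{eq:en} with $d_n^-$ in place of $d_n$. Clearly $e_n\le e_n^-$.

\begin{theorem}\label{thm:trim}
For every source, every distortion measure and all $R,D>0$,
\[
F_-(R,D)\le\liminf_n e_n^-(R,D)\le\limsup_n e_n^-(R,D)\le F_+(R,D).
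\]
\end{theorem}

The lower bound comes from the following covering theorem, whose constants do not depend on the alphabets, the source or the distortion measure.

\begin{theorem}[Type covering]\label{thm:cover}
Let $\delta\in(0,1)$, $M\ge1$ and $E>0$. There is a constant $C$ such that, for large $n$, there are at most $Cn$ disjoint sets $T\subset\X^n$, called \emph{classes}, with the following properties.
\begin{enumerate}
\item[(a)] Their union has $P^n$-measure at least $1-e^{-nE}$.
\item[(b)] Suppose that $T$ is a class, $R,D\in[0,M]$ and $R_{P_T}(D)\le R$. Then there is a code of at most $e^{n(R+\delta)}$ words such that every $x\in T$, outside a set of $P^n$-measure at most $e^{-nE}$, has a word $y$ with
\begin{equation}\label{eq:good}
d_n^-(x,y)\le n(D+\delta)\qquad\text{and}\qquad d_n(x,y)\le Cn .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:ach}
Let $0<E<F(R,D)$ and $\delta\in(0,1)$. There is $C$ such that, for large $n$, some code of at most $e^{n(R+\delta)}$ words contains a word satisfying \eqref{eq:good} with $P^n$-probability at least $1-e^{-nE}$.
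\end{corollary}

\subsection{Marton's formula for refinable sources}\label{sec:refine}

By \eqref{eq:good}, the exempted letter is already known to within distortion $Cn$. It remains to refine its description.

\begin{definition}
A source is \emph{refinable} if for all $\delta,C,E>0$ and all large $n$ there is a set $S_n\subset\X$ with the following two properties. First, $P(S_n^c)\le e^{-nE}$. Second, the intersection of $S_n$ with any $Cn$-ball of $\X$ is covered by at most $e^{\delta n}$ of the $\delta n$-balls.
\end{definition}

\begin{theorem}\label{thm:refine}
Marton's formula holds for every refinable source. If the defining property holds along a sequence of integers $n$ only, then $\liminf e_n\ge F_-$ along that sequence.
\end{theorem}

\begin{remark}
Under \eqref{eq:allmoments}, take $S_n=\{x:d(x,y_0)\le\delta n\}$. Markov's inequality shows that the source is refinable, whether or not $d$ is a metric.

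A centered Gaussian vector $X$ in a separable Banach space is also refinable for $d(x,y)=\|x-y\|^2$. Indeed, $X/\sqrt n$ satisfies a large deviation principle with speed $n$ and a rate function with compact level sets \cite[Section 3.4]{DS}. Let $K$ be the level set at height $E+1$, and take $S_n=\{x:\operatorname{dist}(x/\sqrt n,K)<\sqrt\delta/2\}$. This set is covered by a bounded number of $\delta n$-balls.
\end{remark}

In finite dimensions the source plays no role, and we recover Marton's theorem in its original form.

\begin{theorem}\label{thm:Rm}
Let $\X=\Y=\mathbb R^m$ and $d(x,y)=\|x-y\|^p$, for any norm and any $p>0$. For every probability measure $P$ and all $R,D>0$,
\[
\sup_{R'<R}F(R',D)\le\liminf_n e_n(R,D)\le\limsup_n e_n(R,D)\le F(R,D).
\]
In particular, for each $D$, we have $e_n(R,D)\to F(R,D)$ for all but countably many $R$.
\end{theorem}

\subsection{The exponent of an arbitrary source}\label{sec:exact}

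For $B\subset\X$ with $P(B)>0$, let
\[
h(B,s)=-\log\sup_{y\in\Y}P_B\big(x:d(x,y)\le s\big).
\]
This measures the difficulty of describing one letter from $B$ to within distortion $s$. A \emph{configuration} consists of a law $Q$ and sets $B_1,\dots,B_l\subset\X$ of positive measure, where $0\le l\le\sqrt n$. It represents a block with $l$ big jumps, in which the other letters look like a sample from $Q$. Its \emph{cost} is
\[
H(Q|P)+\frac1n\sum_{j=1}^l\log\frac1{P(B_j)},
\]
and its \emph{rate} at distortion $D$ is
\[
\inf\Big\{R_Q(D_0)+\frac1n\sum_{j=1}^lh(B_j,nD_j):\ D_0,\dots,D_l\ge0,\ \sum_{j=0}^lD_j\le D\Big\}.
\]
Let $G_n(R,D)$ be the infimum of the costs of the configurations whose rate at distortion $D$ exceeds $R$. Taking $l=0$ shows that $G_n\le F$.

\begin{theorem}\label{thm:exact}
For every source and distortion measure, all $0<R'<R$ and $0<D'<D$, and every finite $E>0$,
\begin{align}
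e_n(R,D)&\ge\min\{G_n(R',D'),E\}-o(1),\label{eq:ach}\\
G_n(R,D)&\ge\min\{e_n(R',D'),E\}-o(1).\label{eq:conv}
\end{align}
Consequently $\liminf_ne_n=\liminf_nG_n$ and $\limsup_ne_n=\limsup_nG_n$ at almost every $(R,D)$.
\end{theorem}

The definition of $G_n$ involves only laws on, and subsets of, the one-letter alphabet. Its dependence on $n$ cannot be removed, as the next section shows. The reason that $G_n$ can differ from $F$ is convexity. The function $R_Q$ is convex because a coder can time-share among many letters, whereas $h(B,\cdot)$ need not be convex.

\subsection{Nonexistence of the reliability function}\label{sec:nonexist}

Let $(\X,\varrho)$ be a complete separable metric space, and let $\Y=\X$ and $d=\varrho^p$ with $p>0$. Let $N(t)\le\infty$ be the least number such that every closed metric ball of radius $2t$ is covered by $N(t)$ closed metric balls of radius $t$.

\begin{theorem}\label{thm:iff}
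The following are equivalent.
\begin{enumerate}
\item[(i)] $\log N(t)=o(t^p)$ as $t\to\infty$.
\item[(ii)] Marton's formula holds for every source on $\X$.
\item[(iii)] For every source on $\X$, the limit $\lim_ne_n(R,D)$ exists in $[0,\infty]$ for almost every $(R,D)$.
\end{enumerate}
\end{theorem}

We first describe the counterexample. Suppose that we are given numbers $a>0$ and $\beta\in(0,1)$, radii $t_k\to\infty$ with $n_k=\lceil t_k^p\rceil$ strictly increasing, points $z_0,z_1,\dots$, and disjoint sets $Z_1,Z_2,\dots$ not containing $z_0$, such that
\begin{equation}\label{eq:data}
\begin{gathered}
|Z_k|=\lfloor e^{an_k}\rfloor,\qquad\sum_{k\ge1}e^{-\beta n_k}\le\beta,\\
\varrho(x,z_k)\le2t_k\quad\text{and}\quad\varrho(x,x')>t_k\qquad\text{for all $x\in Z_k$ and $x'\in Z_k\setminus\{x\}$}.
\end{gathered}
\end{equation}
Let $P$ spread mass $e^{-n_k}$ uniformly over each $Z_k$ and put the remaining mass at $z_0$. Set
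\[
\kappa=2^{-2p-2},\qquad R_1=a(1-\kappa/2),\qquad D_1=2^{-p-1},\qquad U=(R_1,a)\times(D_1,2^{-p}).
\]
The next two lemmas are proved in Section~\ref{sec:pf-nonexist}.

\begin{lemma}\label{lem:A}
On $U$ we have $\limsup_ke_{n_k}\le1$.
\end{lemma}

\begin{lemma}\label{lem:B}
If $\beta$ is small enough, depending only on $a$ and $p$, then $F(R_1,D_1)\ge1+\kappa$. Hence $F_-\ge1+\kappa$ on $U$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Assume (i), fix $\delta,C>0$, and put $t=(\delta n)^{1/p}$. A $Cn$-ball has metric radius at most $2^jt$ for some $j\ge1$ that does not depend on $n$. It is therefore covered by $N(t)N(2t)\cdots N(2^{j-1}t)=e^{o(n)}$ metric balls of radius $t$. Thus every source is refinable with $S_n=\X$, and Theorem~\ref{thm:refine} gives (ii). Since $F_-=F_+$ almost everywhere, (ii) implies (iii).

Suppose that (i) fails. Then there are $a>0$, radii $t_k\to\infty$ and points $z_k$ such that the ball of radius $2t_k$ around $z_k$ cannot be covered by $e^{2an_k}$ balls of radius $t_k$. Choosing points one at a time, we find in that ball more than $e^{2an_k}$ points at mutual distances greater than $t_k$. Fix any $z_0$, and take $\beta$ from Lemma~\ref{lem:B}. Pass to a subsequence with $n_1$ large and $n_{k+1}\ge n_k^4$. There are then enough points to choose $Z_1,Z_2,\dots$ successively so that \eqref{eq:data} holds. Lemma~\ref{lem:A} gives $\liminf_ne_n\le1$ on $U$.

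Now let $n=n_k^2$ and $S_n=\{z_0\}\cup Z_1\cup\dots\cup Z_k$. Then $|S_n|=e^{O(\sqrt n)}$ and $P(S_n^c)\le2e^{-n^2}$. So the source is refinable along this sequence. Theorem~\ref{thm:refine} and Lemma~\ref{lem:B} give $\limsup_ne_n\ge1+\kappa$ on $U$, and (iii) fails.
\end{proof}

In particular, ``every $s$'' in \eqref{eq:allmoments} cannot be replaced by ``some $s$'', even for squared error in a Hilbert space.

\begin{corollary}
Let $\X$ be an infinite-dimensional separable Banach space and $d(x,y)=\|x-y\|^p$. There is a source with $\E\exp(s\|X_1\|^p)<\infty$ for all $s<2^{-p}$ such that $\limsup_ne_n<F_-$ on a nonempty open set.
\end{corollary}

\begin{proof}
By Riesz's lemma, the ball of radius $2t$ contains infinitely many points at mutual distances greater than $t$. We can therefore arrange \eqref{eq:data} with $a=1$, with $z_k=0$ for all $k\ge0$, and with $t_k^p=n_k$ running through all sufficiently large integers. Since $\|x\|^p\le2^pn_k$ on $Z_k$, the moment is finite. Now apply Lemmas~\ref{lem:A} and~\ref{lem:B}.
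\end{proof}

\subsection{Example: lognormal and Pareto sources}\label{sec:example}

Consider squared error on $\mathbb R$ and a source $X=e^Z$. It is lognormal if $Z$ is standard normal, and Pareto if $Z$ is exponential with parameter $\alpha>0$. In the second case $X$ has infinite mean for $\alpha\le1$. Theorem~\ref{thm:Rm} identifies the reliability function as $F$ in both cases. We show that, for fixed $D$ and $R\to\infty$,
\[
F(R,D)\sim R^2/2\quad\text{(lognormal)},\qquad F(R,D)\sim\alpha R\quad\text{(Pareto)}.
\]

For the upper bounds, let $Q$ be the law of $e^\mu X$ with $\mu>0$. Then $H(Q|P)$ equals $\mu^2/2$ and $\alpha\mu$, respectively. The differential entropy of $Q$ exceeds that of $P$ by $\mu$, so the Shannon lower bound \cite{Berger} gives $R_Q(D)\ge\mu-O(1)$.

For the lower bounds, let $Q\ll P$ and reproduce $X$ by $\sqrt D\,V$, where $V=\lfloor X/\sqrt D\rfloor$. For every $\beta>0$,
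\[
R_Q(D)\le H(V)\le(1+\beta)\,\E_Q\log(1+V)+\log\sum_{v\ge1}v^{-1-\beta}\le(1+\beta)\,\E_QZ^++C_{\beta,D}.
\]
By \eqref{eq:DV}, $s\,\E_QZ^+\le H(Q|P)+\log\E_Pe^{sZ^+}$. In the lognormal case, optimizing over $s$ gives $\E_QZ^+\le\sqrt{2H(Q|P)+2\log2}$. In the Pareto case, every $s<\alpha$ gives $\E_QZ^+\le H(Q|P)/s+O(1)$. The claims follow as $\beta\downarrow0$ and $s\uparrow\alpha$.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs for Section~\ref{sec:prelim}}\label{sec:pf-prelim}

\begin{proof}[Proof of Lemma~\ref{lem:type}]
Relative entropy with respect to a product measure is at least the sum of the relative entropies of the marginals. Hence
\begin{equation}\label{eq:super}
\sum_{i=1}^nH\big(Q^n(x_i\in\cdot\mid T)\,\big|\,Q\big)\le H\big(Q^n(\cdot\mid T)\,\big|\,Q^n\big)=-\log Q^n(T),
\end{equation}
and convexity gives the first claim.

For the second, split $T$ into sets $T_v$, $v\le M$, each contained in the $nD$-ball of a word $y^v$. Let $X\sim Q^n(\cdot\mid T)$, let $V$ be the index with $X\in T_V$, and let $J$ be independent and uniform on $\{1,\dots,n\}$. Then $X_J\sim Q_T$ and $\E\,d(X_J,y^V_J)\le D$. Using \eqref{eq:I}, and \eqref{eq:super} for each $T_v$, we obtain
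\begin{align*}
nR_{Q_T}(D)&\le nI(X_J;V,J)\le n\,\E\,H\big(\mathrm{Law}(X_J\mid V,J)\,\big|\,Q\big)\\
&\le-\E\log Q^n(T_V)=H(V)-\log Q^n(T).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sc}]
Suppose that the conclusion fails. Then along some sequence of $n$ there are such unions $T$ with $\log Q^n(T)=-o(n)$. Fix $R'$ with $R<R'<R_Q(D')$. Lemma~\ref{lem:type} and Pinsker's inequality give laws $Q_k\to Q$ in total variation with $R_{Q_k}(D)<R'$. We derive the contradiction $R_Q(D')\le R'$.

Choose kernels $W^k$ with $I(Q_k,W^k)\le R'$ and mean distortion at most $D$. Let $q_k$ be their output laws, and put
\[
c_k(x)=H(W^k_x|q_k)+\int d(x,y)\,W^k_x(dy).
\]
Fix $\beta\in(0,1)$. Let $f_k$ be the $Q$-density of the absolutely continuous part of $Q_k$, so that $Q(f_k<1-\beta)\to0$. After passing to a subsequence, the increasing sets $A_k=\bigcap_{j\ge k}\{f_j\ge1-\beta\}$ satisfy $Q(A_k^c)\le2^{-k}$.

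For $k\ge2$, put $\Delta_k=A_k\setminus A_{k-1}$ and $b_k=\inf_{j\ge k}\int_{\Delta_k}c_j\,dQ$. For every $K$,
\[
\sum_{k=2}^Kb_k\le\int_{A_K}c_K\,dQ\le\frac{R'+D}{1-\beta},
\]
so $\sum_kb_k<\infty$. Choose $j(k)$ with $\int_{\Delta_k}c_{j(k)}\,dQ\le b_k+2^{-k}$.

Let $W$ equal $W^K$ on $A_K$, and $W^{j(k)}$ on $\Delta_k$ for $k>K$. This defines $W$ almost everywhere for $Q$. Its mean distortion is at most $D/(1-\beta)+\sum_{k>K}(b_k+2^{-k})$. Taking $q=(1-\beta)q_K+\beta\sum_{k>K}2^{K-k}q_{j(k)}$ in \eqref{eq:I} gives
\[
I(Q,W)\le\frac{R'}{1-\beta}+\log\frac1{1-\beta}+\sum_{k>K}\Big(b_k+2^{-k}+2^{1-k}\log\frac{2^k}\beta\Big).
\]
Letting $K\to\infty$ and then $\beta\to0$ yields $R_Q(D')\le R'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Start from any set $A$ of positive measure. As long as the current set is not stable, replace it by a subset that witnesses this. Each replacement retains at least a fraction $c$ of the measure and lowers $\sum_km_k$ by more than $\eta$. The process therefore stops within $KM/\eta$ steps, at a stable subset of measure at least $c^{KM/\eta}\mu(A)$.

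Remove that subset and repeat with what is left, starting from $A=\Omega$. After $j$ rounds the remaining measure is at most $\exp(-jc^{KM/\eta})$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:trim}}\label{sec:pf-trim}

For a law $q$ on $\Y$ and $\lambda>0$, define
\[
\jmath_{q,\lambda}(x)=-\log\int e^{-\lambda d(x,y)}\,q(dy)\in[0,\infty].
\]
By \eqref{eq:DV}, every kernel $W$ satisfies
\begin{equation}\label{eq:jW}
\jmath_{q,\lambda}(x)\le H(W_x|q)+\lambda\int d(x,y)\,W_x(dy).
\end{equation}
The proof of Theorem~\ref{thm:cover} has two main parts. Stability turns a bound on the mean of $\sum_i\jmath_{q,\lambda}(x_i)$ into a bound valid at every point of a class, for finitely many slopes $\lambda$ at once. Time-sharing between the slopes then controls rate and distortion separately, and it loses at most one letter.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Fix $\eta\le\delta/(10M)$ with $1/\eta$ an integer. Put
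\[
\Lambda=\{\eta,2\eta,\dots,1/\eta\},\qquad K=|\Lambda|,\qquad M'=M+M/\eta+1 .
\]

\emph{Step 1: the classes.} For $\lambda\in\Lambda$ and $T\subset\X^n$, let
\[
m_\lambda(T)=\min\Big\{M',\ \inf_q\sup_{x\in T}\frac1n\sum_{i=1}^n\jmath_{q,\lambda}(x_i)\Big\}.
\]
These set functions are monotone. Apply Lemma~\ref{lem:stable} to them, with $\mu=P^n$, $c=\eta/M'$ and $u=nE$. This gives $O(n)$ stable classes that satisfy (a).

Fix a class $T$ and $R,D\in[0,M]$ with $R_{P_T}(D)\le R$. Choose $W$ with $I(P_T,W)\le R+\eta$ and mean distortion at most $D$, and let $q$ be its output law. By \eqref{eq:jW}, the mean of $\frac1n\sum_i\jmath_{q,\lambda}(x_i)$ under $P^n(\cdot\mid T)$ is at most $R+\lambda D+\eta$. By Markov's inequality, this function is at most $R+\lambda D+2\eta$ on a subset of $T$ of relative measure at least
\[
\frac\eta{R+\lambda D+2\eta}\ge c .
\]
Stability gives $m_\lambda(T)\le R+\lambda D+3\eta<M'$. Hence there are laws $q_\lambda$ such that, writing $\jmath_\lambda=\jmath_{q_\lambda,\lambda}$,
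\begin{equation}\label{eq:pointwise}
\sum_{i=1}^n\jmath_\lambda(x_i)\le n(R+\lambda D+4\eta)\le nM'\qquad\text{for all }x\in T,\ \lambda\in\Lambda .
\end{equation}

\emph{Step 2: intervals.} Fix $x\in T$, and give index $i$ the weight $\sum_\lambda\jmath_\lambda(x_i)$. The total weight is at most $nKM'$. Partition $\{1,\dots,n\}$ from left to right. At each stage take the longest interval of weight at most $\eta n$, or a single index if that index alone weighs more.

Any two consecutive intervals together weigh more than $\eta n$. So there are at most $L=\lceil2KM'/\eta\rceil+1$ intervals, and each one is a singleton or has weight at most $\eta n$.

\emph{Step 3: options on an interval.} Let $\bar s=\lceil(nM'+1)/\eta\rceil$ and $b_n=1/\eta+\log(2\bar s+2)$. We take $n$ so large that $Lb_n\le\eta n$.

Fix an interval $I$ and $\lambda\in\Lambda$. Let $Y_i$, $i\in I$, be i.i.d.\ with law $q_\lambda$, and put $Z=\sum_{i\in I}d(x_i,Y_i)$ and $J=\sum_{i\in I}\jmath_\lambda(x_i)$. Then
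\[
e^{-J}=\E e^{-\lambda Z}\le e^\lambda\sum_{s=0}^{\bar s}e^{-\lambda s}\,\mathbb P(Z\le s)+e^{-\eta\bar s}.
\]
The last term is at most $e^{-J}/2$, because $J\le nM'$. So there is an integer $s_{I,\lambda}\in[0,\bar s]$ for which $r_{I,\lambda}=-\log\mathbb P(Z\le s_{I,\lambda})$ satisfies
\begin{equation}\label{eq:option}
r_{I,\lambda}+\lambda s_{I,\lambda}\le\sum_{i\in I}\jmath_\lambda(x_i)+b_n .
\end{equation}

\emph{Step 4: choosing the options.} For $\theta\in[0,1/\eta]$, pick $\lambda\in\Lambda\cap[\theta,\theta+\eta]$. Then \eqref{eq:pointwise} and \eqref{eq:option} give
\[
\sum_I\min_{\lambda'\in\Lambda}\big(r_{I,\lambda'}+\theta s_{I,\lambda'}\big)\le n(R+\lambda D+5\eta)\le a+\theta b,
\]
where $a=n(R+6\eta M)$ and $b=nD$. Apply Lemma~\ref{lem:select} with $\Theta=1/\eta$. We claim that some choice of one option $(r_I,s_I)$ for each interval satisfies
\begin{equation}\label{eq:choice}
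\sum_Ir_I\le n(R+8\eta M),\qquad\sum_Is_I\le n(D+\delta),
\end{equation}
where one singleton interval may be omitted from the second sum.

In case (i) of the lemma this is immediate, since $\eta a\le\delta n$. In case (ii), let $I^*$ be the interval on which $\sigma$ and $\sigma'$ differ. If $I^*$ is a singleton, use $\sigma$ and omit $I^*$; off $I^*$ the distortions of $\sigma$ are those of $\sigma'$. Otherwise $I^*$ has weight at most $\eta n$, so by \eqref{eq:option} all its options have $r\le2\eta n$. Then $r(\sigma')\le r(\sigma)+2\eta n$, and we use $\sigma'$. This proves the claim.

\emph{Step 5: the code.} Consider all product laws $q_{\lambda_1}\otimes\dots\otimes q_{\lambda_n}$ for which $i\mapsto\lambda_i\in\Lambda$ is constant on each piece of a partition into at most $L$ intervals. There are at most $(nK)^L$ of them. Let $\pi$ be their uniform mixture, which does not depend on $x$.

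Under the product law chosen in Step 4, the event that the distortion on every interval $I$ is at most $s_I$ has probability $\exp(-\sum_Ir_I)$. On this event $d_n^-(x,y)\le n(D+\delta)$ by \eqref{eq:choice}, and $d_n(x,y)\le L\bar s\le Cn$ for a suitable $C$. Therefore, for every $x\in T$,
\[
\pi\big(y:\eqref{eq:good}\text{ holds}\big)\ge(nK)^{-L}e^{-n(R+8\eta M)} .
\]
Draw $\lfloor e^{n(R+\delta)}\rfloor$ independent words from $\pi$. A given $x\in T$ has no word satisfying \eqref{eq:good} with probability at most
\[
\exp\big(-\tfrac12(nK)^{-L}e^{2\eta Mn}\big),
\]
which is below $e^{-nE}$ for large $n$. By Fubini's theorem, some realization of the code satisfies (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ach}]
Choose $E<E'<F(R,D)$, and apply Theorem~\ref{thm:cover} with parameters $\delta/2$, $R+D+1$ and $E'$. If a class has $P^n(T)\ge e^{-nE'}$, then $H(P_T|P)\le E'$ by Lemma~\ref{lem:type}. Hence $R_{P_T}(D)\le R$, by the definition of $F$.

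Take the union of the codes of these classes. It has at most $Cne^{n(R+\delta/2)}$ words, and it fails with probability at most $(Cn+1)e^{-nE'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trim}]
The lower bound follows from Corollary~\ref{cor:ach}, applied at $R'<R$ and $D'<D$.

For the upper bound, let $H(Q|P)<\infty$ and $R_Q(D'')>R''$, where $R''>R$ and $D''>D$. Given a code of at most $e^{nR}$ words, let $A$ be the set of $x$ with $d_n^-(x,y)\le nD$ for some word $y$. Delete each coordinate in turn, and apply Lemma~\ref{lem:sc} at block length $n-1$ with rate $(R+R'')/2$ and distortion $(D+D'')/2$. This gives $Q^n(A)\le ne^{-c(n-1)}$, uniformly over codes.

Fix $\delta>0$. By the law of large numbers, $dQ^n/dP^n\le e^{n(H(Q|P)+\delta)}$ with $Q^n$-probability tending to one. Hence $P^n(A^c)\ge\frac12e^{-n(H(Q|P)+\delta)}$ for large $n$. Optimizing over $\delta$, $Q$, $R''$ and $D''$ completes the proof.
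\end{proof}

\subsection{Proofs for Section~\ref{sec:refine}}

\begin{proof}[Proof of Theorem~\ref{thm:refine}]
The upper bound follows from $e_n\le e_n^-$. For the lower bound, let $R'<R$, $D'<D$ and $0<E<F(R',D')$. Choose $\delta\in(0,1)$ with $3\delta<\min\{R-R',D-D'\}$. Take the code and the constant $C$ given by Corollary~\ref{cor:ach} at $(R',D')$, and the set $S_n$ for $(\delta,C,E)$.

For each word $y$ and position $t$, cover $S_n\cap\{d(\cdot,y_t)\le Cn\}$ by at most $e^{\delta n}$ of the $\delta n$-balls. Form new words by replacing $y_t$ with each of their centers. The new code has at most $ne^{n(R'+2\delta)}$ words.

Suppose that all letters of $x$ lie in $S_n$ and that \eqref{eq:good} holds for an old word. Then $d_n(x,y')\le n(D'+2\delta)$ for some new word $y'$. Therefore $\varepsilon_n(R,D)\le(n+1)e^{-nE}$ for every large $n$ for which $S_n$ exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Rm}]
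Every $Cn$-ball is covered by a bounded number of $\delta n$-balls. So every source is refinable, and it remains to identify $F_\pm$. We claim that there is a constant $c$, independent of $Q$ and $D$, such that
\begin{equation}\label{eq:half}
R_Q(D/2)\le R_Q(D)+c .
\end{equation}
Fix a lattice $\mathcal L$ so fine that every point of $\mathbb R^m$ is within distance $2^{-1/p}$ of it. Given $X\sim Q$ and $Y$ with $\E\|X-Y\|^p\le D$, let $V\in\mathcal L$ be a nearest point to $D^{-1/p}(X-Y)$. Then $\E\|V\|^p$ is bounded by a constant, so
\[
H(V)\le\E\|V\|^p+\log\sum_{v\in\mathcal L}e^{-\|v\|^p}\le c .
\]
The reproduction $Y+D^{1/p}V$ has distortion at most $D/2$, and its mutual information with $X$ is at most $I(X;Y)+H(V)$. This proves \eqref{eq:half}.

By convexity, $R_Q((1-\theta/2)D)\le R_Q(D)+\theta c$ for $\theta\in(0,1)$. Thus, for all $R$ and $D$,
\[
F(R,D)\le F\big(R+\theta c,\,(1-\theta/2)D\big).
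\]
Letting $\theta\to0$ gives $F_-(R,D)\ge\sup_{R'<R}F(R',D)$ and $F_+(R,D)\le\inf_{R'>R}F(R',D)$. The last infimum equals $F(R,D)$, because the inequality in \eqref{eq:F} is strict.
\end{proof}

\subsection{Proofs for Section~\ref{sec:exact}}

Throughout this subsection, $\delta\in(0,1/4)$ is arbitrary subject to $7\delta<\min\{R-R',D-D'\}$.

\begin{proof}[Proof of \eqref{eq:ach}]
Put $E_n=\min\{G_n(R',D'),E\}-\delta$. It suffices to show that $\varepsilon_n(R,D)\le n^{O(1)}e^{-nE_n}$. This is trivial if $F(R',D')\le\delta$, since then $E_n\le0$. So assume that $F(R',D')>\delta$.

\emph{Step 1: there are boundedly many big jumps.} By Corollary~\ref{cor:ach}, there is $C$ with the following property. At every large block length $\ell$, some code of at most $e^{\ell(R'+1)}$ words achieves total distortion at most $C\ell$ with probability at least $1-e^{-\delta\ell}$.

Take $\ell=\lfloor\delta n/(C+R'+1)\rfloor$. Let $S_n\subset\X$ be the union of the $\delta n$-balls around the first letters of these words. Then $S_n$ is a union of at most $e^{\delta n}$ such balls, and $P(S_n^c)\le e^{-\gamma n}$ for some $\gamma>0$. Put $k=\lceil E/\gamma\rceil$. For large $n$, the probability that more than $k$ of the $n$ letters lie outside $S_n$ is at most
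\[
n^{k+1}e^{-(k+1)\gamma n}\le e^{-nE}.
\]

\emph{Step 2: cells for the big jumps.} Let $\eta=\delta/k$ and $\Gamma=\{0,\eta,2\eta,\dots,\lceil D'/\eta\rceil\eta\}$. For $B\subset\X$, let $\mathcal N(B,s)$ be the least number of $s$-balls that cover $B$. For $g\in\Gamma$, put
\[
m_g(B)=\min\{R'+1,\ n^{-1}\log\mathcal N(B,ng)\}.
\]
Apply Lemma~\ref{lem:stable} with $\mu=P$, $c=1/(2|\Gamma|)$ and $u=nE$. It gives $O(n)$ stable subsets of $\X$, which we call \emph{cells}. Their union has measure at least $1-e^{-nE}$.

We claim that every cell $B$ has a subset $B^\circ$ such that
\begin{equation}\label{eq:core}
P(B^\circ)\ge\tfrac12P(B),\qquad h(B^\circ,ng)\ge n\big(m_g(B)-2\eta\big)-\log2\quad\text{for all }g\in\Gamma .
\end{equation}
For each $g$, choose $ng$-balls one after another, for as long as possible, so that each covers a new part of $B$ of measure greater than $e^{-n(m_g(B)-2\eta)}P(B)$. Fewer than $e^{n(m_g(B)-2\eta)}$ balls are chosen. The part $B^g$ of $B$ that they cover is therefore empty or satisfies $m_g(B^g)\le m_g(B)-2\eta$. By stability, $P(B^g)<cP(B)$. The set $B^\circ=B\setminus\bigcup_gB^g$ satisfies \eqref{eq:core}.

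\emph{Step 3: pieces.} For each $l\le k$, apply Theorem~\ref{thm:cover} at block length $m=n-l$, with parameters $\delta$, $R'+D'+1$ and $E$. A \emph{piece} is specified by positions $i_1<\dots<i_l$, cells $B_1,\dots,B_l$, and a class $T\subset\X^m$. It consists of those $x$ for which $x_{i_j}\in B_j$ for all $j$ and the other coordinates form an element of $T\cap S_n^m$.

There are $n^{O(1)}$ pieces, and their union misses a set of measure at most $n^{O(1)}e^{-nE}$. We may ignore the pieces of measure less than $e^{-nE_n}$. For any other piece, Lemma~\ref{lem:type} and \eqref{eq:core} give
\[
mH(P_T|P)+\sum_{j=1}^l\log\frac1{P(B_j^\circ)}\le nE_n+k\log2 .
\]
For large $n$, the configuration $(P_T,B_1^\circ,\dots,B_l^\circ)$ thus has cost less than $E_n+\delta\le G_n(R',D')$. Its rate at distortion $D'$ is therefore at most $R'$. So there are $D_0,\dots,D_l\ge0$ with
\begin{equation}\label{eq:alloc}
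\sum_{j=0}^lD_j\le D',\qquad R_{P_T}(D_0)+\frac1n\sum_{j=1}^lh(B_j^\circ,nD_j)\le R'+\delta .
\end{equation}

\emph{Step 4: coding a piece.} For $j\ge1$, round $D_j$ up to $g_j\in\Gamma$. By \eqref{eq:core} and \eqref{eq:alloc}, for large $n$,
\[
m_{g_j}(B_j)\le n^{-1}h(B_j^\circ,nD_j)+3\eta<R'+1 .
\]
Hence $B_j$ is covered by at most $\exp(h(B_j^\circ,nD_j)+3\eta n)$ of the $ng_j$-balls.

On the other $m$ coordinates, use the code of Theorem~\ref{thm:cover}(b) for $T$, at rate $R_{P_T}(D_0)$ and distortion $D_0$. Its exempted letter lies in $S_n$. We repair that letter by trying every position and each of the centers of the balls that make up $S_n$.

By \eqref{eq:alloc}, the product of these codes has at most $ne^{n(R'+6\delta)}$ words. It achieves distortion at most $n(D'+3\delta)$ on the piece, outside a set of measure at most $e^{-mE}$. The union over the pieces has at most $e^{nR}$ words for large $n$, and it fails with probability at most $n^{O(1)}e^{-nE_n}$.
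\end{proof}

\begin{proof}[Proof of \eqref{eq:conv}]
The law $Q$ in a nearly optimal configuration may depend on $n$, so we first reduce to finitely many laws. Let $\Gamma=\{\delta,2\delta,\dots\}\cap(0,D]$ and $r_Q(g)=\min\{R_Q(g),R+1\}$. The vectors $\big(H(Q|P),(r_Q(g))_{g\in\Gamma}\big)$ with $H(Q|P)\le E$ form a bounded subset of a Euclidean space. Choose a finite family $\mathcal Q$ of such laws whose vectors are $\delta$-dense in this subset for the maximum norm.

For each $Q^*\in\mathcal Q$ and all large $m$, we claim that there is $T\subset\X^m$ with $(Q^*)^m(T)\ge1/2$ such that
\begin{align}
&(Q^*)^m\le e^{m(H(Q^*|P)+\delta)}P^m\quad\text{on }T,\label{eq:T1}\\
&(Q^*)^m(T\cap A)\le e^{-m(r_{Q^*}(g)-\delta)}\quad\text{for all $g\in\Gamma$ and all $m(g-\delta)$-balls }A .\label{eq:T2}
\end{align}
By the law of large numbers, \eqref{eq:T1} requires discarding only a set of measure $o(1)$. The bound \eqref{eq:T2} is trivial if $r_{Q^*}(g)\le\delta$. Otherwise, remove balls that violate it, one after another. At most $e^{m(r_{Q^*}(g)-\delta)}$ balls are removed, and their union has measure $o(1)$ by Lemma~\ref{lem:sc}. This proves the claim.

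Now let $n$ be large. We may assume that $G_n(R,D)<E$. Take a configuration $(Q,B_1,\dots,B_l)$ with cost less than $\min\{E,G_n(R,D)+\delta\}$ and with rate at distortion $D$ greater than $R$. Let $Q^*\in\mathcal Q$ approximate $Q$, put $m=n-l$, and set
\[
\nu=(Q^*)^m\big|_T\otimes P_{B_1}\otimes\dots\otimes P_{B_l}.
\]
This measure has mass at least $1/2$, and \eqref{eq:T1} gives
\begin{equation}\label{eq:dom}
\nu\le e^{n(G_n(R,D)+3\delta)}P^n .
\end{equation}

Fix a word $y$, and suppose that $d_n(x,y)\le nD'$. Let $s_0$ be the distortion on the first $m$ coordinates, and put
\[
g=\delta\big(\lceil s_0/(m\delta)\rceil+1\big),\qquad s_j=\lceil d(x_{m+j},y_{m+j})\rceil\quad(1\le j\le l).
\]
Then $s_0\le m(g-\delta)$ and
\[
g+\frac1n\sum_{j=1}^ls_j\le\frac nmD'+2\delta+\frac ln\le D .
\]
Since the rate of the configuration exceeds $R$, we have $r_Q(g)+\frac1n\sum_jh(B_j,s_j)>R$. By \eqref{eq:T2}, the points $x$ that produce a given vector $(g,s_1,\dots,s_l)$ therefore have $\nu$-measure at most
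\[
\exp\Big(-m\big(r_Q(g)-2\delta\big)-\sum_{j=1}^lh(B_j,s_j)\Big)\le e^{-n(R-3\delta)} .
\]
There are at most $|\Gamma|(nD+1)^{\sqrt n}=e^{o(n)}$ such vectors. So the $nD'$-balls of any $e^{nR'}$ words have total $\nu$-measure at most $1/4$. By \eqref{eq:dom},
\[
\varepsilon_n(R',D')\ge\tfrac14e^{-n(G_n(R,D)+3\delta)} .
\]
Since $\delta$ is arbitrarily small, \eqref{eq:conv} follows.
\end{proof}

For the last assertion of Theorem~\ref{thm:exact}, let $E\to\infty$. The functions $\liminf_ne_n$ and $\liminf_nG_n$ are monotone, and each is bounded at $(R',D')$ by the other at $(R,D)$. They therefore agree at their continuity points, which have full measure. The same argument applies to the upper limits.

\subsection{Proofs for Section~\ref{sec:nonexist}}\label{sec:pf-nonexist}

\begin{proof}[Proof of Lemma~\ref{lem:A}]
Let $(R,D)\in U$ and $n=n_k$ with $k$ large. Since $D<2^{-p}$, an $nD$-ball of $\X$ has metric radius at most $t_k/2$. It therefore contains at most one point of $Z_k$. Since $R<a$, the first letters of $e^{nR}$ words come within distortion $nD$ of at most half of $Z_k$. The code fails whenever $X_1$ lies in the other half. Hence $\varepsilon_n(R,D)\ge\frac12e^{-n}$.
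\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:B}]
Let $H(Q|P)\le1+\kappa$. We must show that $R_Q(D_1)\le R_1$. Apply \eqref{eq:DV} to the function that equals $(1-\beta)n_k$ on $Z_k$ and vanishes elsewhere. By \eqref{eq:data}, this gives
\[
\sum_kn_kQ(Z_k)\le A:=\frac{1+\kappa+\beta}{1-\beta}.
\]
Put $\theta=2\kappa/A$. Let $W$ reproduce $z_0$ exactly, and let $W_x=\theta\delta_{z_k}+(1-\theta)\delta_x$ for $x\in Z_k$. The mean distortion is at most $\theta2^pA=D_1$.

Let $q_k=\theta\delta_{z_k}+(1-\theta)P_{Z_k}$. By joint convexity of relative entropy, $H(W_x|q_k)\le(1-\theta)an_k$ for $x\in Z_k$. By \eqref{eq:data}, there is a law $q\ge(1-\beta)\delta_{z_0}+\sum_ke^{-\beta n_k}q_k$. Using it in \eqref{eq:I} gives
\[
R_Q(D_1)\le\log\frac1{1-\beta}+\big(\beta+(1-\theta)a\big)A=\log\frac1{1-\beta}+\beta A+a(A-2\kappa).
\]
As $\beta\to0$, the right side tends to $a(1-\kappa)$, which is less than $R_1$.
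\end{proof}

\subsection{A supporting lemma}

Let $O_1,\dots,O_L$ be finite nonempty subsets of $[0,\infty)^2$. A \emph{selection} $\sigma$ picks one pair $(r_I,s_I)$ from each $O_I$. Write $r(\sigma)=\sum_Ir_I$ and $s(\sigma)=\sum_Is_I$.

\begin{lemma}\label{lem:select}
Let $a,b\ge0$ and $\Theta>0$. Suppose that
\[
\min_\sigma\big(r(\sigma)+\theta s(\sigma)\big)\le a+\theta b\qquad\text{for all }\theta\in[0,\Theta].
\]
Then one of the following holds.
\begin{enumerate}
\item[(i)] Some selection has $r(\sigma)\le a$ and $s(\sigma)\le b+a/\Theta$.
\item[(ii)] There are selections $\sigma,\sigma'$ that differ in exactly one coordinate and satisfy $r(\sigma)\le a$ and $s(\sigma')\le b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a selection optimal at $\theta$ if it attains the minimum. The interval $[0,\Theta]$ splits into finitely many closed intervals, on each of which a single selection is optimal. Optimality is a coordinatewise property. So at a common endpoint we can pass from one optimal selection to the next by changing one coordinate at a time, staying optimal throughout.

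This gives a chain $\sigma_0,\dots,\sigma_N$ in which $\sigma_0$ is optimal at $0$ and $\sigma_N$ is optimal at $\Theta$. Consecutive members differ in one coordinate and are optimal at a common $\theta$.

If $s(\sigma_0)\le b$, then $\sigma_0$ satisfies (i). If $s(\sigma_N)>b$, then $r(\sigma_N)+\Theta s(\sigma_N)\le a+\Theta b$ shows that $\sigma_N$ satisfies (i). Otherwise there are consecutive members $\sigma,\sigma'$ with $s(\sigma)>b\ge s(\sigma')$. Then $r(\sigma)\le a+\theta(b-s(\sigma))\le a$, which gives (ii).
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ahlswede} R. Ahlswede. Extremal properties of rate-distortion functions. \emph{IEEE Trans. Inform. Theory} 36, 1990.
\bibitem{Berger} T. Berger. \emph{Rate Distortion Theory}. Prentice-Hall, 1971.
\bibitem{Blahut} R. E. Blahut. Hypothesis testing and information theory. \emph{IEEE Trans. Inform. Theory} 20, 1974.
\bibitem{Csiszar} I. Csisz\'ar. Sanov property, generalized $I$-projection and a conditional limit theorem. \emph{Ann. Probab.} 12, 1984.
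\bibitem{DS} J.-D. Deuschel and D. W. Stroock. \emph{Large Deviations}. Academic Press, 1989.
\bibitem{Fan} Y. Fan. Exact redundancy under average and almost-sure distortion constraints. arXiv:2611.19729, 2026.
\bibitem{Harrison} M. T. Harrison. The generalized asymptotic equipartition property: necessary and sufficient conditions. arXiv:0711.2666, 2007.
\bibitem{IK00} S. Ihara and M. Kubo. Error exponent for coding of memoryless Gaussian sources with a fidelity criterion. \emph{IEICE Trans. Fundamentals} E83-A, 2000.
\bibitem{IK05} S. Ihara and M. Kubo. Error exponent of coding for stationary memoryless sources with a fidelity criterion. \emph{IEICE Trans. Fundamentals} E88-A, 2005.
\bibitem{Iriyama} K. Iriyama. Probability of error for the fixed-length lossy coding of general sources. \emph{IEEE Trans. Inform. Theory} 51, 2005.
\bibitem{Jitsumatsu} Y. Jitsumatsu. Computation of the optimal error exponent function for fixed-length lossy source coding in discrete memoryless sources. arXiv:2312.03784, 2023.
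\bibitem{KV} V. Kostina and S. Verd\'u. Fixed-length lossy compression in the finite blocklength regime. \emph{IEEE Trans. Inform. Theory} 58, 2012.
\bibitem{Marton} K. Marton. Error exponent for source coding with a fidelity criterion. \emph{IEEE Trans. Inform. Theory} 20, 1974.
\bibitem{RBZ} C.-H. Rhee, J. Blanchet and B. Zwart. Sample path large deviations for L\'evy processes and random walks with regularly varying increments. \emph{Ann. Probab.} 47, 2019.
\bibitem{Starr} R. M. Starr. Quasi-equilibria in markets with non-convex preferences. \emph{Econometrica} 37, 1969.
\bibitem{Tan} V. Y. F. Tan. Third-order asymptotics for fixed-length lossy compression of discrete memoryless sources. arXiv:2611.13573, 2026.
\bibitem{TW} H. Tyagi and S. Watanabe. Strong converse using change of measure arguments. \emph{IEEE Trans. Inform. Theory} 66, 2020.
\bibitem{ZAC06} Y. Zhong, F. Alajaji and L. L. Campbell. A type covering lemma and the excess distortion exponent for coding memoryless Laplacian sources. \emph{Proc. 23rd Biennial Symposium on Communications}, 2006.
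\bibitem{ZAC09} Y. Zhong, F. Alajaji and L. L. Campbell. Joint source-channel coding excess distortion exponent for some memoryless continuous-alphabet systems. \emph{IEEE Trans. Inform. Theory} 55, 2009.
\bibitem{ZTM} L. Zhou, V. Y. F. Tan and M. Motani. Refined asymptotics for rate-distortion using Gaussian codebooks for arbitrary sources. arXiv:1708.04778, 2017.
\end{thebibliography}

\end{document}
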